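\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Morse Groups in Arbitrary Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

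\subsection{Nilcones and Nearby Cycles}

Let $\fg=\fk\oplus V$ be the eigenspace decomposition of an involution $\theta$ of a complex semisimple Lie algebra, and let $K$ be the connected subgroup of the adjoint group with Lie algebra $\fk$. Fix a Cartan subspace $\fa\subset V$, of dimension $r$, with little Weyl group $W$. The invariants of $K$ define a map $f:V\to X=\fa/W\cong\C^r$. By Kostant and Rallis [KR], the nilcone $\cN=f^{-1}(0)$ has finitely many orbits, and each fiber over $X^{reg}=\fa^{reg}/W$ is a single orbit. The nearby cycles of $f$ form a perverse sheaf $P$ on $\cN$, which generalizes the Springer sheaf.

Grinberg [G1] computed the Morse groups of $P$, with their two monodromy actions, for $\fsl_n$, $\fsl_n/\fso_n$ and $\fsl_{2n}/\fsp_{2n}$. This extended work of Evens and Mirkovi\'c [EM] on $\fsl_n$. He found permutation modules for a Hecke algebra, and left the other symmetric spaces open. For general $V$, the Morse group at the zero orbit is determined in [G2] and, with twisted coefficients, in [GVX]. We know of no corresponding result for the other orbits.

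Here we treat every symmetric space and every orbit, with integer coefficients. Theorems \ref{A} and \ref{B} show that each Morse group, with both monodromies, is induced from a distinguished orbit in a Levi subspace. Theorem \ref{C} determines exactly when this gives the permutation formula of [G1]. Theorem \ref{D} concerns the ranks at the remaining orbits. It shows that the Morse groups can be far larger than the Hecke algebra itself.

The reduction to a Levi subspace is the Bala--Carter construction; see [PT] for distinguished elements in symmetric spaces. Locating the critical points in a Levi subspace follows [EM] and [G1], which use a torus action for this purpose. Reading signs from a Hessian follows [G1] and [GVX]. The use of horizontal cuts and of the rightmost critical values comes from [G3]. The product in Theorem \ref{D} is modeled on the Hausel--Hitchin formula for very stable components of the global nilpotent cone [HH], and the count of equations behind it is the one in Panyushev's work on commuting varieties [P].

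\subsection{Morse Groups and Their Monodromies}

We identify $V^*$ with $V$ by the Killing form $\la\,,\ra$, and denote centralizers by superscripts. Let $A$ be a point of an orbit $\cO\subset\cN$. The conormal space to $\cO$ at $A$ is $V^A$. A vector $B\in V^A$ is \emph{generic} if $(A,B)$ is not in the closure of the conormal bundle of another nilpotent orbit. Write $\Lambda_A^0$ for the set of generic vectors, and put $\xi=\la B,\cdot\,\ra$.

Choose an $\fsl_2$-triple $(A,h,A^-)$ with $h\in\fk$ and $A^-\in V$. Then $N=A+V^{A^-}$ is a normal slice to $\cO$. For small $\lambda\in X^{reg}$, let $F_\lambda$ be the intersection of $f^{-1}(\lambda)\cap N$ with the $\epsilon$-ball about $A$, and let $c=\dim_\C F_\lambda$. For $|\lambda|\ll\delta\ll\epsilon\ll1$, the Morse group of $P$ is
\[
M(\lambda,B)=H_c\bigl(F_\lambda\cap\{|\xi|\le\delta\},\ \{\re\xi\ge\delta/2\};\ \Z\bigr).
\]
Poincar\'e duality identifies this with the cohomological definition, as in [G1, Section 5]. We use the same letter for a point of $\fa$ and its image in $X$.

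These groups form a local system on $X^{reg}\times\Lambda_A^0$, equivariant for $K^A$. So there are two commuting actions on them. The \emph{monodromy in the family} is an action $\mu$ of the braid group $B_W=\pi_1(X^{reg})$. The \emph{microlocal monodromy} is an action $\nu$ of the equivariant fundamental group $\pi_1^{K^A}(\Lambda_A^0)$.

Let $\sigma_1,\dots,\sigma_r$ be the standard generators of $B_W$. Let $m_i$ be the total multiplicity of the positive restricted roots proportional to the $i$-th simple root. By [G2, Section 6] and [GVX, Section 3], the action $\mu$ factors through the Hecke algebra
\[
\cH=\Z[B_W]\big/\bigl((\sigma_i-1)(\sigma_i+(-1)^{m_i}),\ 1\le i\le r\bigr).
\]

\subsection{Statement of Results}

Grade $V^A=\bigoplus_{j\ge0}V^A_j$ and $\fk^A=\bigoplus_{j\ge0}\fk^A_j$ by the eigenvalues of $\ad h$. We call $A$ \emph{distinguished} if $V_0^A=0$, and \emph{regular} if $\cO$ is open in $\cN$.

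Let $\fc$ be a Cartan subspace of $V_0^A$, and let $\fl$ be its centralizer in $\fg$. Put $\fg'=[\fl,\fl]$ and $V'=V\cap\fg'$. Primes will denote objects attached to the symmetric space $V'$. The element $A$ lies in $V'$ and is distinguished there (see Section 3). We arrange that $\fa=\fc\oplus\fa'$, and that the positive chamber in $\fa_\R$ has a face which is open in $\fc_\R$. Then $W'$ is a standard parabolic subgroup of $W$, and $\cH'\subset\cH$.

Write $\fg=\fl\oplus\bigoplus_\beta\fg_\beta$, where $\beta$ runs over the nonzero weights of $\fc$. A subscript $\perp$ denotes intersection with $\fl^\perp=\bigoplus\fg_\beta$. Let $\fc^{reg}\subset\fc$ be the set where no $\beta$ vanishes. Put $\Omega=\fc^{reg}+\Lambda'^{\,0}_A$, and let $Q\subset K$ consist of the elements which fix the triple and normalize $\fc$.

\begin{lemma}\label{omega}
The set $K^A\cdot\Omega$ is Zariski open and dense in $\Lambda_A^0$. Its $K^A$-equivariant fundamental group is $\Gamma=\pi_1^Q(\Omega)$. In particular, $\Gamma$ surjects onto $\pi_1^{K^A}(\Lambda^0_A)$.
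\end{lemma}

Fix a basepoint $B=s+n\in\Omega$, with $s$ in the face chosen above. Let $\lambda'_0\in\fa'$ be a vector on which all simple roots of $V'$ take the same small positive value. Its image in $X'$ is fixed by $Q$. Put $M'=M'(\lambda'_0,n)$, and $M=M(\lambda,B)$ with $\lambda$ in the positive chamber.

\begin{thm}\label{A}
For every symmetric space and every nilpotent orbit, there is an isomorphism of $\cH$-modules
\[
M\cong\cH\otimes_{\cH'}M'.
\]
\end{thm}

An element $\gamma\in\Gamma$ is represented by some $g\in Q$ and a path $s(t)+n(t)$ in $\Omega$ from $B$ to $g^{-1}B$. It acts on $M$ by parallel transport followed by $g$. We attach three objects to $\gamma$.
\begin{itemize}
\item The automorphism $\nu'(\gamma)$ of $M'$ is transport along $n(t)$ followed by $g$.
\item The braid $\zeta(\gamma)\in B_W$ is the class of the loop $\overline{s(t)}+\lambda_0'$ in $X^{reg}$. The bar is complex conjugation with respect to $\fa_\R$.
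\item The sign $\chi(\gamma)=\pm1$ is
\[
\chi(\gamma)=\det(g\,|\,V^A_\perp)\,\frac{\Delta(s(1))^{1/2}}{\Delta(s(0))^{1/2}},
\qquad
\Delta=\prod_{\pm\beta}\beta^{\,\dim\fg_\beta+\dim\fg_\beta^A}.
\]
The product has one factor for each pair of opposite weights, and the square root is continued along $s(t)$.
\end{itemize}

\begin{thm}\label{B}
Under the isomorphism of Theorem \ref{A}, the microlocal monodromy is
\[
\nu(\gamma)(T\otimes m)=\chi(\gamma)\;T\,\zeta(\gamma)^{-1}\otimes\nu'(\gamma)\,m
\qquad(T\in\cH,\ m\in M').
\]
\end{thm}

Say that $\cO$ is of \emph{Levi type} if $A$ is regular in $V'$. Write $1$ for the $\cH'$-module $\Z$ on which every braid acts trivially.

\begin{thm}\label{C}
{\bf(i)} We have $M\cong\cH\otimes_{\cH'}1$ if and only if $\cO$ is of Levi type. In that case $\nu'$ is trivial.

{\bf(ii)} All nilpotent orbits of $V$ are of Levi type if and only if every irreducible factor of $V$ is one of
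\[
\fsl_n,\quad \fsl_n/\fso_n,\quad \fsl_{2n}/\fsp_{2n},\quad \fso_{n+1}/\fso_n,\quad \mathfrak e_6/\mathfrak f_4,\quad \fso_5,\quad\fso_7 .
\]
Here a single Lie algebra stands for its adjoint representation.
\end{thm}

Thus both monodromies are explicit at every orbit of Levi type in any symmetric space. For the first three entries of the list, $W'$ is a Young subgroup and $\zeta$ is a mirror image of the cabling map. We then recover Theorems 1.2 and 1.3 of [G1], with a sign correction for $\fsl_n/\fso_n$ (Remark \ref{cusp}).

Recall that $V$ is \emph{split} if $\fa$ is a Cartan subalgebra of $\fg$. Put $Y=B+[A^-,\fk]$.

\begin{thm}\label{D}
Let $B\in\Lambda_A^0$, and let $M=M(\lambda,B)$.

{\bf(i)} For any $V$, we have $M\ne0$ if and only if $(A,B)\in\overline{K\cdot(\fa\times\fa)}$. Moreover, $\rank M\le 2^{\dim V-r}|W|$.

{\bf(ii)} If $V$ is split, then $\rank M$ is the length at $(A,B)$ of the complete intersection
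\[
\{(x,y)\in N\times Y\ :\ [x,y]=0,\ f(x)=0\}.
\]
If also $B\in\bigoplus_{i\ge d}V_i^A$, then
\[
\rank M\ \ge\ |W|\,\prod_{j\ge0}\frac{\bigl(1+\frac{j+d}2\bigr)^{\dim\fk_j^A}}{\bigl(1+\frac j2\bigr)^{\dim V_j^A}},
\]
with equality when $B\in V_d^A$.

{\bf(iii)} For $a\ge2$, the space $\fso_{4a}/(\fso_{2a}\oplus\fso_{2a})$ has a distinguished orbit with
\[
\rank M=2^{a(a-5)/2}\,|W|.
\]
\end{thm}

For $a\ge6$ the module in (iii) is not cyclic, so it is not a permutation module on the cosets of any parabolic subgroup. Since $\dim V=4a^2$, part (iii) also shows that the bound in (i) is sharp up to a constant factor in the exponent.

We do not determine the module structure at a general non-regular distinguished orbit, or a closed formula for its rank. By Theorems \ref{A} and \ref{B}, these orbits are all that remains of the question raised in [G1].

Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorems \ref{C} and \ref{D} in Section 6.

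\section{Geometric Preliminaries}

\subsection{Vanishing Homology}

The orbit stratification of $\cN$ is a Whitney stratification. It satisfies Thom's ${\rm A}_f$ condition, because the tangent space to a regular fiber at $x$ is $[\fk,x]$. We may therefore use the following standard facts (see [GM], [AGV], and [G1, Section 2]). They hold uniformly for $B$ in a compact subset of $\Lambda^0_A$.

\medskip\noindent
{\bf(P1)} The function $\xi|_{F_\lambda}$ has finitely many critical points, and they tend to $A$ as $\lambda\to0$. The group $M(\lambda,B)$ is free abelian. Its rank is the sum of their Milnor numbers.

\medskip\noindent
{\bf(P2)} Let $S\subset\C$ be a horizontal strip or a right half-plane, with boundary passing near $0$ and containing no critical value. Intersecting the defining pair with $\xi^{-1}(S)$ gives a subgroup $M[S]\subset M(\lambda,B)$. It is preserved by parallel transport as long as no critical value meets $\partial S$. Two such regions containing the same critical values give the same subgroup. If disjoint strips $S_i$ contain all the critical values, then $M(\lambda,B)=\bigoplus M[S_i]$.

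\medskip\noindent
{\bf(P3)} Adding to a function a nondegenerate quadratic form $q$ in new variables $v\in E$ tensors its vanishing homology with ${\rm or}(q)$, canonically. Here ${\rm or}(q)\cong\Z$ is the orientation module of a maximal real subspace of $E$ on which $q$ is positive definite. Its generators correspond to the two vectors $\omega\in\bigwedge^{\rm top}E$ on which the form $\det q$ takes the value $1$.

\subsection{Equations for the Critical Points}

\begin{lemma}\label{eq}
For $x\in N$ near $A$, there is a unique $y(x)\in Y$ such that
\[
\Psi(x):=[x,y(x)]\in\fk^{A^-}.
\]
It is holomorphic in $x$ and linear in $B$, and $y(A)=B$. The components of $\Psi$ generate the Jacobian ideal of $\xi|_{F_\lambda}$. For generic $B$, the point $A$ is an isolated common zero of $\Psi$ and $f$.
\end{lemma}

\begin{proof}
By $\fsl_2$-theory, $\fk=\fk^{A^-}\oplus[A,V]$, and $\ad A:[A^-,\fk]\to[A,V]$ is bijective. This gives the assertions about $y(x)$. Note that $y(x)$ and $B$ define the same functional on $V^{A^-}$.

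In the same way, for $u_0\in\fk^A$ there is a unique $u(x)\in u_0+[A^-,V]$ with $[u(x),x]\in V^{A^-}$. Since $\fk=\fk^A\oplus[A^-,V]$, these vector fields span $T_xF_\lambda=[\fk,x]\cap V^{A^-}$. The derivative of $\xi$ along such a field is
\[
\la y(x),[u(x),x]\ra=\la\Psi(x),u(x)\ra=\la\Psi(x),u_0\ra .
\]
As $\fk^A$ is dual to $\fk^{A^-}$, this proves the claim about the Jacobian ideal.

Finally, suppose that $\Psi(x)=0$ and $f(x)=0$. Then $(x,y(x))$ is conormal to a nilpotent orbit and is close to $(A,B)$. By genericity $x\in\cO$, and so $x=A$.
\end{proof}

\section{Linear Algebra of the Levi Subspace}

The triple commutes with $\fc$, so it lies in $\fg'$. Hence the intersection of $V$ with the center of $\fl$ lies in $V_0^A$. The centralizer of $\fc$ in $V_0^A$ is $\fc$ itself. It follows that this intersection equals $\fc$, that $V\cap\fl=\fc\oplus V'$, and that $A$ is distinguished in $V'$.

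In particular, $\fc$ is an intersection of root hyperplanes in $\fa$, and the stabilizer in $W$ of a point of $\fc^{reg}$ is $W'$. Every $n\in V'^A$ is a sum of vectors $n_i$ of positive $h$-weights $i$, so it is nilpotent. For $s\in\fc^{reg}$ and any nilpotent $n\in V'$, the operator $\ad(s+n)$ is invertible on $\fl^\perp$ and interchanges $\fk_\perp$ and $V_\perp$.

\begin{proof}[Proof of Lemma \ref{omega}]
Let $B=s+n\in\Omega$. Suppose that commuting pairs $(x_i,y_i)\in\cN\times V$ converge to $(A,B)$. The action map $K\times(V\cap\fl)\to V$ is a submersion at $(1,B)$. After conjugating by elements tending to $1$, we may thus assume $y_i\in\fl$. For large $i$, the operator $\ad y_i$ is invertible on $\fl^\perp$. So $x_i\in\fl$, and $x_i\in V'$ because it is nilpotent. Since $n$ is generic for $V'$, we get $x_i\in K'A\subset\cO$ for large $i$. Hence $B$ is generic.

The map $K^A\times\Omega\to V^A$ is a submersion, because $\ad B:\fk^A_\perp\to V^A_\perp$ is bijective. Its image is therefore open and dense. If $k\in K^A$ takes one point of $\Omega$ to another, it matches their semisimple parts, so it normalizes $\fl$ and $\fc$. Thus $K^A\Omega=K^A\times_{\tilde Q}\Omega$, where $\tilde Q$ is the normalizer of $\fc$ in $K^A$.

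Write $k\in\tilde Q$ as $gu$, where $g$ fixes the triple and $u\in\exp\bigoplus_{j>0}\fk^A_j$. Comparing components of $h$-weight zero gives $gs=ks$ for all $s\in\fc$. So $\tilde Q$ is the semidirect product of $Q$ and a unipotent group, and $\pi_1^{\tilde Q}(\Omega)=\pi_1^Q(\Omega)$.
\end{proof}

Put $E=V_\perp^{A^-}$ and $N_L=\fc+N'$, so that $N=N_L+E$. For $B=s+n\in\Omega$ and $z\in\fc^{reg}$, define a quadratic form on $E$ by
\[
q_{B,z}(v)=-\la\,\ad B\,(\ad(A+z))^{-1}v,\ v\,\ra .
\]

\begin{lemma}\label{hess}
For $B$ in a compact subset of $\Omega$ and small $\tau>0$, the form $q_{B,\tau\bar s}$ is nondegenerate. Along a representative of $\gamma\in\Gamma$, parallel transport followed by $g$ acts on ${\rm or}(q_{B,\tau\bar s})$ by $\chi(\gamma)$.
\end{lemma}

\begin{proof}
The space $E$ is the $q_{B,z}$-orthogonal sum, over the pairs $\pm\beta$, of the spaces $\{v-\theta v: v\in\fg_\beta^{A^-}\}$. On such a summand, the associated bilinear form is
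\begin{equation}\label{series}
2\sum_{l\ge0}(-1)^l\beta(z)^{-l-1}\la\,\ad B\,(\ad A)^lv,\ \theta v'\,\ra .
\end{equation}
Let $v,v'$ have $h$-weights $-j,-j'$. The component of $B$ of weight $i$ contributes only when $i+2l=j+j'$. So rescaling the vectors of weight $-j$ by $\tau^{(j+1)/2}$ turns $q_{B,\tau\bar s}$ into $q_{B_\tau,\bar s}$, where $B_\tau=s+\sum\tau^{i/2}n_i$. This rescaling commutes with $Q$, and $B_\tau\to s$ as $\tau\to0$. It therefore suffices to treat $q_{s,\bar s}$.

For $B=s$, a nonzero term of (\ref{series}) has $2l=j+j'$, $l\le j$ and $l\le j'$. Hence $l=j=j'$. The form is block diagonal, and the block of weight $-j$ is $\beta(s)\beta(\bar s)^{-j-1}$ times a fixed nondegenerate form. Each lowest weight vector of weight $-j$ accounts for $j+1$ dimensions of $\fg_\beta$. Consequently, for a constant $C\ne0$,
\[
\det q_{s,\bar s}=C\prod_{\pm\beta}\beta(s)^{\dim\fg_\beta^A}\,\overline{\beta(s)}^{\,-\dim\fg_\beta}
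=C\,\Delta(s)\prod_{\pm\beta}|\beta(s)|^{-2\dim\fg_\beta}.
\]
The last product is positive and $Q$-invariant. So transport followed by $g$ multiplies the vector $\omega$ of (P3) by
\[
\det(g\,|\,E)\;\Delta(s(0))^{1/2}\big/\Delta(s(1))^{1/2}.
\]
This number is $\pm1$, because $g$ is an isometry between the final and initial forms. Since $E$ is dual to $V_\perp^A$, it equals $\chi(\gamma)^{-1}=\chi(\gamma)$.
\end{proof}

\section{Locating the Critical Points}

In this section $B=s+n$ ranges over a compact subset of $\Omega$. Let $p:\fa\to\fc$ and $p':\fa\to\fa'$ be the projections.

\begin{lemma}\label{crit}
For small $\lambda\in\fa^{reg}$, the critical points of $\xi|_{F_\lambda}$ are the points $p(w\lambda)+x'$, where $w\in W'\backslash W$ and $x'$ is a critical point of $\la n,\cdot\,\ra$ on $F'_{p'(w\lambda)}$. Corresponding points have equal Milnor numbers. In particular,
\[
\rank M=[W:W']\,\rank M'.
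\]
\end{lemma}

\begin{proof}
For $z+x'\in\fc+N'$, uniqueness in Lemma \ref{eq} gives $y(z+x')=s+y'(x')$, and hence $\Psi(z+x')=\Psi'(x')$. So the component $\Psi_\perp$ of $\Psi$ in $\fl^\perp$ vanishes on $N_L$.

The derivative of $\Psi_\perp$ at $A$ in the direction $v\in E$ is the projection of $[v,B]$ to $\fk^{A^-}$ along $[A,V]$. Suppose that it vanishes. Then $[v,B]\in[A,\fl^\perp]$. Since $\ad B$ is invertible on $\fl^\perp$ and commutes with $\ad A$, we get $v\in[A,\fl^\perp]\cap\fg^{A^-}=0$. The derivative is thus injective on $E$, so the components of $\Psi_\perp$ generate the ideal of $N_L$ near $A$. Therefore
\[
\Psi^{-1}(0)=\fc\times\Psi'^{-1}(0)
\]
as analytic spaces near $A$.

The restriction $f|_{N_L}$ factors through $\fc\times X'=\fa/W'$, and $\fa/W'\to X$ is a covering over $X^{reg}$. Now apply Lemma \ref{eq} to $V$ and $V'$.
\end{proof}

We call the critical points attached to a coset $w$ the \emph{$w$-cluster}.

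\begin{lemma}\label{val}
At each point of the $w$-cluster, $\xi=\la s,w\lambda\ra+o(|\lambda|)$, uniformly as $\lambda\to0$ in $\fa^{reg}$.
\end{lemma}

\begin{proof}
We must show that $\la n,x\ra=o(|\lambda'|)$ at every critical point $x$ on $F'_{\lambda'}$, for $\lambda'\in\fa'^{\,reg}$. The critical points over the complex multiples $t\lambda'$, $0<|t|\le1$, form a finite branched covering. So there is a continuous, piecewise analytic path of critical points $x(t)\in F'_{t\lambda'}$, $0<t\le1$, with $x(1)=x$. It tends to $A$ as $t\to0$.

Write $x(t)=t\,k(t)\lambda'$ with $k(t)\in K'$, and put $y=y'(x(t))$. The velocity $\dot x$ lies in $V'^{A^-}$ and in $x(t)/t+[\fk',x(t)]$. As $y$ commutes with $x(t)$, we obtain
\[
\frac d{dt}\la n,x(t)\ra=\la y,\dot x\ra=\la k(t)^{-1}y,\lambda'\ra .
\]
The element $k(t)^{-1}y$ commutes with $\lambda'$, so it lies in $\fa'$. As $\lambda'\to0$, the element $y$ tends uniformly to the nilpotent element $n$. So $f'(y)\to0$, and hence $k(t)^{-1}y\to0$. Integrate over $t$, using $\la n,A\ra=0$.
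\end{proof}

\begin{lemma}\label{chart}
Let $z=\tau\bar s$ with $\tau>0$ small, and let $x_0=A+z$. Near $x_0$, there are coordinates $(x_L,v)\in N_L\times E$ on $N$ in which
\[
f=f(x_L),\qquad \xi=\xi(x_L)+\tfrac12\,q_{B,z}(v).
\]
They are canonical up to isotopy, compatibly with variation of $B$ and with the action of $Q$.
\end{lemma}

\begin{proof}
Consider the map
\[
([A^-,V']\oplus\fk_\perp)\times N_L\to V,\qquad(u,x)\mapsto e^ux .
\]
The operator $\ad x_0$ takes the two summands bijectively onto $[A,\fk']$ and $V_\perp$. So the map is a local isomorphism at $(0,x_0)$. Its inverse gives a local retraction $\pi:V\to N_L$, whose fibers lie in $K$-orbits and whose differential kills $V_\perp$ along $N_L$. Together with the linear projection to $E$, the map $\pi$ gives coordinates on $N$ in which $f=f(x_L)$. This construction is $Q$-equivariant.

At a point of $N_L$, the fiber of $\pi|_N$ has tangent space $E$. Since $\xi$ vanishes on $E$, it is critical along that fiber. The point $x_0$ commutes with $B$, so it is critical for $\xi$ on the whole orbit $Kx_0$. The Hessian along the fiber is therefore the restriction of the Hessian on this orbit. On $v=[u,x_0]$ with $u\in\fk_\perp$, it takes the value
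\[
\la B,[u,[u,x_0]]\ra=\la[B,u],v\ra=q_{B,z}(v).
\]
This form is nondegenerate by Lemma \ref{hess}. Apply the Morse lemma with parameters $x_L$, by a change of $v$ tangent to the identity at $x_0$. Any two such changes are isotopic.
\end{proof}

\section{Picard--Lefschetz Theory}

Let $B=s+n$ range over a compact subset of $\Omega$. Choose $\tau>0$ small, and then $\lambda'\in\fa'^{\,reg}$ much smaller. Put $\lambda=\tau\bar s+\lambda'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\re\la s,w\bar s\ra<\la s,\bar s\ra\qquad\mbox{for }w\notin W'.
\end{equation}
So, by Lemma \ref{val}, some right half-plane $S$ contains the values of the $1$-cluster and no other critical values.

As $\lambda'\to0$, the $1$-cluster converges to $x_0=A+\tau\bar s$. The map $\fa/W'\to X$ is a local isomorphism at $\tau\bar s$. In the chart of Lemma \ref{chart}, the fiber $F_\lambda$ is therefore a neighborhood in $F'_{\lambda'}\times E$, and $\xi$ is the sum of a constant, $\la n,\cdot\,\ra$, and $\frac12q_{B,\tau\bar s}$. This chart contains all the critical points with values in $S$. Hence its vanishing homology maps isomorphically onto $M[S]$. By (P3), we get an embedding
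\[
\iota:\ M'(\lambda',n)\otimes{\rm or}(q_{B,\tau\bar s})\ \xrightarrow{\ \sim\ }\ M[S]\ \subset\ M(\tau\bar s+\lambda',\,s+n).
\]
By (P2) and Lemma \ref{chart}, it commutes with parallel transport in $(s,n,\lambda')$ and with the action of $Q$.

\begin{proof}[Proof of Theorem \ref{A}]
Return to the basepoint, where $s$ is real, and fix an orientation. Varying $\lambda'$ alone shows that $\iota:M'\to M$ is $\cH'$-linear. It induces a map $\cH\otimes_{\cH'}M'\to M$. As a right $\cH'$-module, $\cH$ is free of rank $[W:W']$. So by Lemma \ref{crit}, the two sides are free abelian groups of the same rank. It suffices to show that $\iota(M')$ generates $M$ under $B_W$.

By (\ref{cs}), there is a closed ball $U\subset\fa$ about $s$ on which $\re\la s,w\lambda\ra<\re\la s,\lambda\ra$ for all $w\notin W'$. For small $\tau$ and $\lambda\in\tau(U\cap\fa^{reg})$, a vertical line separates the values of the $1$-cluster from the others. This defines a sub-local system $M^{\rm top}$ over the connected set $\tau(U\cap\fa^{reg})$. At the basepoint it equals $\iota(M')$.

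Choose a regular $v\in\fa_\R$ such that the numbers $\la s,wv\ra$, $w\in W'\backslash W$, are distinct. Take $v$ so small that $s+iwv\in U$ for all $w\in W$. Consider the family
\[
\lambda=\tau(u+iv),\qquad u\in\fa_\R,\quad |u|\le|s| .
\]
All these points are regular. By Lemma \ref{val}, the values of the $w$-cluster have imaginary part $\tau\la s,wv\ra+o(\tau)$, for every $u$. For small $\tau$ the clusters thus stay in fixed disjoint strips $S_w$. By (P2), we get a decomposition $\bigoplus_wM[S_w]$ of the local system over this contractible family.

At $u=w^{-1}s$, the point $\lambda$ has the same image in $X$ as $w\lambda=\tau(s+iwv)\in\tau U$. The $w$-cluster for $\lambda$ is the $1$-cluster for $w\lambda$. So at this point $M[S_w]=M^{\rm top}$. Each summand is therefore obtained from $\iota(M')$ by transport along a path in $X^{reg}$. Transporting the decomposition to the basepoint gives $M=\sum_w\mu(b_w)\,\iota(M')$ for suitable $b_w\in B_W$.
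\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Move $B$ along $s(t)+n(t)$ and, at the same time, move $\lambda$ along $\tau\overline{s(t)}+\lambda'_0$. Then apply $g$. The group $Q$ acts trivially on $X$, so the resulting automorphism of $M$ is $\mu(\zeta(\gamma))\,\nu(\gamma)$.

The embedding $\iota$ is defined along the whole path. It commutes with transport and with $g$, and $g$ fixes $\lambda_0'\in X'$. By Lemma \ref{hess},
\[
\mu(\zeta(\gamma))\,\nu(\gamma)\,\iota(m)=\chi(\gamma)\,\iota(\nu'(\gamma)m).
\]
This is the required formula for $T=1$. The general case follows because $\nu$ commutes with $\mu$.
\end{proof}

\begin{rmk}\label{cusp}
For $\fsl_3/\fso_3$ and the partition $3=2+1$, we have $\Delta=\beta^3$. So $\chi=-1$ on the loop $e^{2\pi it}B$. This can be checked directly. Here $F_\lambda$ is the Milnor fiber of a cusp, and the loop exchanges the two points of $F_\lambda\cap\xi^{-1}(\delta)$. It therefore acts by $-1$ on their reduced homology, which is the trivial quotient of the $\cH$-module $M$. Right multiplication by a braid acts on that quotient by $+1$. Thus Theorem 1.3(ii) in the arXiv version of [G1] needs the factor $\chi$.
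\end{rmk}

\section{Distinguished Orbits}

\begin{lemma}\label{one}
If $d_Af$ is surjective and $A$ is not regular, then $M=0$. We have $\rank M=1$ if and only if $A$ is regular.
\end{lemma}

\begin{proof}
Suppose that $d_Af$ is surjective and $M\ne0$. Then $\cN$ is smooth at $A$. Passing to the limit of the critical points, we see that $\xi$ vanishes on $T_A(\cN\cap N)$. It also vanishes on $T_A\cO$, hence on $T_A\cN$. So $(A,B)$ is in the closure of the conormal bundle of an open orbit. Since $B$ is generic, that orbit is $\cO$, and $A$ is regular.

If $A$ is regular, then $f:N\to X$ is an isomorphism [KR]. So $F_\lambda$ is a point and $M=\Z$. Conversely, let $\rank M=1$. The unique critical point on $F_\lambda$ is nondegenerate, so it depends holomorphically on $\lambda\in X^{reg}$. It tends to $A$ as $\lambda\to0$. By Riemann's extension theorem, it extends to a local section of $f$ through $A$. Hence $d_Af$ is surjective, and $A$ is regular by the first paragraph.
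\end{proof}

In rank one, $f$ is a nondegenerate quadratic form. So Lemma \ref{one} and Theorem \ref{C} together settle every symmetric space whose little Weyl group is a symmetric group.

\begin{proof}[Proof of Theorem \ref{C}]
If $A$ is regular in $V'$, then $F'_{\lambda'}$ is a point. So $M'=1$, and $\nu'$ is trivial. Conversely, $M\cong\cH\otimes_{\cH'}1$ forces $\rank M'=1$, and Lemma \ref{one} applies to $V'$. This proves (i).

For (ii), call $V'$ a \emph{Levi subspace} if it arises from the centralizer of some intersection $\fc$ of root hyperplanes. If $A$ is distinguished in such a $V'$, then $\fc$ is a Cartan subspace of $V_0^A$. So all orbits are of Levi type if and only if no Levi subspace has a non-regular distinguished orbit. We may assume that $V$ is irreducible. We use the classification of nilpotent orbits, as in [CM, Chapters 8 and 9].

Consider first the listed spaces. The first three are covered by [G1, Proposition 3.3]. In $\fso_{n+1}/\fso_n$, the nilcone is a quadric cone and every nonzero orbit is open. The space $\mathfrak e_6/\mathfrak f_4$ has three nilpotent orbits, and its Levi subspaces of ranks $0$, $1$, $2$ supply three orbits of Levi type. Distinguished orbits in $\fso_m$ correspond to partitions of $m$ into distinct odd parts, so they are regular for $m=5,7$. The other Levi subalgebras of $\fso_5$ and $\fso_7$ are of type $A$.

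Any other simple Lie algebra has a Levi subalgebra of type $C_3$, $B_4$, $D_4$ or $G_2$. These contain the non-regular distinguished orbits $(4,2)$, $(5,3,1)$, $(5,3)$ and $G_2(a_1)$, respectively.

It remains to treat the case where $\fg$ is simple and the restricted root system is not of type $A_r$. We pass to the real form of $\fg$. Under the Kostant--Sekiguchi correspondence, distinguished orbits are those with compact reductive centralizer. There is a Levi subspace of one of the following kinds.
\begin{itemize}
\item \emph{Restricted type $BC_1$.} In rank one, every nonzero orbit is distinguished. A long root vector satisfies $(\ad x)^3=0$ and a short one does not. So the orbit of the former is not regular.
\item \emph{Restricted type $B_2$.} The real form is $\fso(2,m)$ with $m\ge3$, or $\fsp(2,2)$. Take the signed Young diagram with one row $+-+$ and all other rows equal to $-$. Its reductive centralizer is compact. It is not regular, since a regular diagram has a row of length $5$ or $4$, respectively.
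\item \emph{Restricted type $D_4$ or $G_2$.} The real form is split. Take the orbit of Theorem \ref{D}(iii) with $a=2$, or a real form of $G_2(a_1)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(i) Put $\mathfrak C=\overline{K\cdot(\fa\times\fa)}$, an irreducible variety of dimension $\dim V+r$. If $x$ is a critical point on $F_\lambda$, then $(x,y(x))\in\mathfrak C$. So $M\ne0$ implies $(A,B)\in\mathfrak C$.

Conversely, suppose $(A,B)\in\mathfrak C$. The affine space $N\times Y$ has codimension $\dim V$ in $V\times V$. So $\mathfrak C\cap(N\times Y)$ has dimension at least $r$ at $(A,B)$. By Lemma \ref{eq}, the map $(x,y)\mapsto f(x)$ is finite on this germ. Its image is thus a neighborhood of $0\in X$, and there are critical points on $F_\lambda$.

For the bound, perturb $B$ so that $\xi|_{F_\lambda}$ is Morse. The pairs $(x,y(x))$, for $x$ critical, are isolated solutions of $f(x)=\lambda$, $[x,y]=0$ in $N\times Y\cong\C^{\dim V}$. The $r$ components of $f$ have degrees $d_i$ with product $|W|$, and the other equations are quadratic. B\'ezout's theorem gives the bound.

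(ii) For split $V$, we have $\dim V^{A^-}-\dim\fk^{A^-}=\dim V-\dim\fk=r$ by [KR]. So $(\Psi,f):N\to\fk^{A^-}\times X$ is a map between spaces of equal dimension. By Lemma \ref{eq}, it has an isolated zero at $A$. The length of this zero equals the total length of the nearby fiber over $(0,\lambda)$. By Lemma \ref{eq} and (P1), that is $\rank M$. Eliminating $y$ identifies the zero scheme with the scheme in the statement.

Let $\C^*$ act on $N$ by $t\cdot x=t^2\,t^{-h}x$. This action fixes $A$ and has weight $j+2$ with multiplicity $\dim V_j^A$. The components of $f$ have weights $2d_i$. If $B\in V_i^A$, then uniqueness of $y(x)$ gives
\[
\Psi(t\cdot x)=t^{i+2}\,t^{-h}\Psi(x).
\]
So $\Psi$ has $\dim\fk_j^A$ components of weight $i+j+2$. Since $\Psi$ is linear in $B$, these components have weighted order at least $d+j+2$ whenever $B\in\bigoplus_{i\ge d}V_i^A$.

The length of an isolated zero is at least the product of the weighted orders of the equations, divided by the product of the weights of the variables. Equality holds for weighted homogeneous equations. (Replace each variable of weight $k$ by a $k$-th power to reduce to the ordinary case.) Hence
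\[
\rank M\ \ge\ 2^r|W|\prod_j(d+j+2)^{\dim\fk_j^A}\Big/\prod_j(j+2)^{\dim V_j^A},
\]
with equality for $B\in V_d^A$. This is the stated formula, because $\dim V^A=\dim\fk^A+r$.

(iii) Let $S_j$ be the irreducible $\fsl_2$-module of highest weight $j$. Let $\fsl_2$ act on the orthogonal space $\C^{4a}=(S_2\otimes\C^a)\oplus\C^a$, trivially on the second summand. The element $\exp(\pi ih/2)$ has eigenvalues $\pm1$, each of multiplicity $2a$. Conjugation by it defines the required involution of $\fg=\fso_{4a}$, which is split of rank $r=2a$. It acts by $(-1)^{j/2}$ in $h$-weight $j$.

Put $b=\binom a2$. As an $\fsl_2$-module,
\[
\fg={\textstyle\bigwedge^2}\C^{4a}=S_0^{\,\oplus 2b}\oplus S_2^{\,\oplus(3b+2a)}\oplus S_4^{\,\oplus b}.
\]
So $\dim\fk_0^A=2b$ and $\dim\fk_4^A=b$, while $V^A=V_2^A$ has dimension $3b+2a$. In particular, $A$ is distinguished and every generic $B$ lies in $V_2^A$. Part (ii) with $d=2$ gives
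\[
\rank M=|W|\cdot\frac{2^{2b}\,4^{b}}{2^{3b+2a}}=2^{a(a-5)/2}\,|W|.\qedhere
\]
\end{proof}

\begin{thebibliography}{GVX}
\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, \emph{Singularities of Differentiable Maps}, Vol.~II, Birkh\"auser, 1988.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, Characteristic cycles for the loop Grassmannian and nilpotent orbits, \emph{Duke Math. J.} 97 (1999).
\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem[G1]{G1} M. Grinberg, Morse groups in symmetric spaces corresponding to the symmetric group, \emph{Selecta Math.} 5 (1999). Numbering follows the arXiv version of February 1998.
\bibitem[G2]{G2} M. Grinberg, A generalization of Springer theory using nearby cycles, \emph{Represent. Theory} 2 (1998); arXiv:math/9802042.
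\bibitem[G3]{G3} M. Grinberg, Errata and notes on the paper ``A generalization of Springer theory using nearby cycles'', arXiv:2002.11568.
\bibitem[GVX]{GVX} M. Grinberg, K. Vilonen, T. Xue, Nearby cycle sheaves for symmetric pairs, \emph{Amer. J. Math.} 145 (2023); arXiv:1805.02794.
\bibitem[HH]{HH} T. Hausel, N. Hitchin, Very stable Higgs bundles, equivariant multiplicity and mirror symmetry, \emph{Invent. Math.} 228 (2022); arXiv:2101.08583.
\bibitem[KR]{KR} B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971).
\bibitem[P]{P} D. Panyushev, The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties, \emph{Compositio Math.} 94 (1994).
\bibitem[PT]{PT} V. Popov, E. Tevelev, Self-dual projective algebraic varieties associated with symmetric spaces, in \emph{Algebraic Transformation Groups and Algebraic Varieties}, Springer, 2004.
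\end{thebibliography}

\end{document}
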